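\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bG}{\mathbb{G}}

\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The maximum genus of an Eulerian digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

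\subjclass[2020]{Primary 05C10, 05C45; Secondary 05C20, 05C50, 05C85}
\keywords{bi-eulerian embedding, delta-matroid, directed embedding, Euler tour, maximum genus, quasi-tree, upper embeddability}

\begin{document}

\begin{abstract}
A directed embedding of an Eulerian digraph is a cellular embedding in an orientable surface in which each face is bounded by a directed walk. We show that a directed embedding of maximum genus can be found in polynomial time, and we give a min--max formula for its genus.

It follows that an Eulerian digraph has a directed embedding with at most three faces whenever its underlying graph is $6$-edge-connected, and this connectivity is best possible. In contrast, we prove that it is NP-complete to decide whether an undirected graph has an orientable embedding with two faces, both bounded by Euler tours.

The proofs replace the digraph by the directed medial graph of a bouquet, and count faces through the principal submatrices of the skew-symmetric matrix of that bouquet.
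\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{maximum genus} of a connected graph is the largest genus of an orientable surface in which it has a cellular embedding. It is one of the best understood parameters in topological graph theory, and this understanding rests on three results. Xuong~\cite{Xuong} and Nebesk\'y~\cite{Nebesky} gave exact formulae for it, one a minimum and the other a maximum. Furst, Gross and McGeoch~\cite{FGM} showed that it can be computed in polynomial time. Finally, Xuong's formula shows that a graph with two edge-disjoint spanning trees, and in particular a $4$-edge-connected graph, can be embedded with at most two faces.

For an Eulerian digraph it is natural to insist that each face is bounded by a directed walk. Andersen, Bouchet and Jackson~\cite{ABJ} studied such embeddings of $4$-regular digraphs, and Bonnington, Conder, Morton and McKenna~\cite{BCMM} began the general theory, including that of the maximum genus, in 2002. A directed embedding has at least two faces. If it has exactly two then both are bounded by Euler tours, and it is called \emph{bi-eulerian}. Embeddings of graphs whose faces are two Euler tours go back to Edmonds~\cite{Edmonds}, who allowed non-orientable surfaces.

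Much less is known here than in the classical case. It was shown in~\cite{BCMM} that regular tournaments have directed embeddings with at most three faces. Ellingham and Ellis-Monaghan proved that at most $\ell+2$ faces are needed, where $\ell$ is the number of vertices of even indegree~\cite{EE1}, and that at most three are needed if each of the $n$ vertices has at least $(4n+2)/5$ neighbours~\cite{EE2}. (Their theorems also allow one to prescribe some of the faces, which ours do not.) When no indegree exceeds two, the problem is an instance of the delta-matroid parity problem solved by Geelen, Iwata and Murota~\cite{GIM}. To our knowledge, for general Eulerian digraphs there has been no polynomial-time algorithm, no min--max formula, and no proof that some fixed edge-connectivity guarantees an embedding with at most three faces.

In this paper we supply all three. Our starting point is the work of Merino, Moffatt and Noble~\cite{MMN} on the critical group of a map. They study a map through a skew-symmetric matrix whose non-singular principal submatrices are its spanning quasi-trees, and they show that the resulting group belongs to the directed medial graph of the map. We use this dictionary in the opposite direction. An Eulerian digraph can be expanded into the directed medial graph of a bouquet, and the faces of a directed embedding are then counted by the nullities of two principal submatrices.

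There are two difficulties. First, the expansion sees only a few of the possible rotations at a vertex of large degree. We show that this does not matter: all that needs to be remembered about a rotation is the sign of one permutation. Second, the min--max theory of delta-matroid parity produces certificates in an auxiliary space containing two copies of the digraph. A symmetry argument brings them back to the digraph itself, where they become spaces of circulations whose squares are balanced across a partition of the vertices. A dimension count for such spaces then gives the connectivity theorem.

\medskip

Section~\ref{sec:prelim} recalls the classical theory and fixes our conventions for directed embeddings and quadratic spaces. In Section~\ref{sec:summary} we attach a matrix to an Eulerian digraph and list our results. The reduction to signs is carried out in Section~\ref{sec:signs}, the algorithm is given in Section~\ref{sec:alg}, and the min--max formula is proved in Section~\ref{sec:minmax}. Section~\ref{sec:connections} derives the directed counterparts of the classical results on partitions and connectivity. Section~\ref{sec:undirected} shows that the problem becomes NP-complete if the directions of the edges may be chosen freely. We finish with examples and a question.

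\section{Preliminaries}\label{sec:prelim}

Graphs and digraphs are finite, have at least one edge, and may have loops and multiple edges. Connectivity, edge-connectivity and spanning trees of a digraph are those of its underlying graph. For a partition $\cP$ of the vertex set, $e(\cP)$ is the number of edges or arcs with their ends in different parts. We call $\cP$ \emph{connected} if each part induces a connected subgraph.

\subsection{The classical maximum genus}

By Euler's formula, maximising the genus of an embedding is the same as minimising its number of faces. We record Nebesk\'y's theorem in this form, for comparison only.

\begin{theorem}[Nebesk\'y~\cite{Nebesky}]\label{thm:nebesky}
The least number of faces in a cellular orientable embedding of a connected graph is the maximum, over connected partitions $\cP$, of $|\cP|+b(\cP)-e(\cP)$. Here $b(\cP)$ is the number of parts inducing a subgraph whose cycle space has odd dimension.
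\end{theorem}

\subsection{Directed embeddings}

A digraph $D=(V,E)$ is \emph{Eulerian} if it is connected and each vertex $v$ has the same indegree and outdegree, which we denote by $d(v)$. The sets of arcs with head $v$ and with tail $v$ are $\In(v)$ and $\Out(v)$. A \emph{transition system} is a permutation $P$ of $E$ that maps $\In(v)$ onto $\Out(v)$ for each $v$. Its restriction $p_v$ to $\In(v)$ is its \emph{transition} at $v$. The cycles of $P$ are its \emph{circuits}, and $c(P)$ is their number. If $c(P)=1$ then $P$ is an \emph{Euler tour}. Every Eulerian digraph has an Euler tour. A vertex with $d(v)=2$ has just two transitions, and replacing one by the other is called \emph{switching} at $v$. This multiplies $P$ by a transposition, and so changes $c(P)$ by exactly one.

A \emph{directed embedding} of $D$ is a cellular embedding in a closed oriented surface in which every face is bounded by a directed walk. Equivalently, heads and tails alternate in the rotation at each vertex. Given one, let $P(a)$ and $Q(a)$ be the arcs whose tails immediately follow and immediately precede the head of $a$ in the rotation. Then $P$ and $Q$ are transition systems, and the faces are the circuits of $P$ together with those of $Q$. The permutation $Q^{-1}P$ moves each head two places round its vertex. Thus directed embeddings correspond to pairs $(P,Q)$ of transition systems for which $Q^{-1}P$ has exactly one cycle on each set $\In(v)$.

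Let $f(D)$ be the least number of faces in a directed embedding of $D$. The \emph{maximum genus} of $D$ is
\[ \tfrac12\bigl(2-|V|+|E|-f(D)\bigr). \]
We say that $X\subseteq V$ is \emph{odd} if $\sum_{v\in X}(d(v)-1)$ is odd, and write $\odd(\cP)$ for the number of odd parts of a partition $\cP$. We have $f(D)\geq 2$, and $f(D)$ is odd if and only if $V$ is odd. Following~\cite{BCMM}, $D$ is \emph{upper-embeddable} if $f(D)\leq 3$.

A \emph{circulation} over a field is a function $y$ on $E$ whose sums over $\In(v)$ and $\Out(v)$ agree for every $v$. As $D$ is Eulerian, the constant functions are circulations. Unless we say otherwise the field is $\CC$, and $\mathcal{C}(D)$ denotes the space of complex circulations. For $X\subseteq V$ put
\[ q_X(y):=\sum_{a\text{ enters }X}y_a^2-\sum_{a\text{ leaves }X}y_a^2 . \]

\subsection{Lagrangian subspaces}\label{ss:lag}

Let $N$ be a complex vector space of dimension $2n>0$ with a non-degenerate quadratic form. A subspace is \emph{isotropic} if the form vanishes on it, in which case any two of its vectors are orthogonal. An isotropic subspace has dimension at most $n$, and is a \emph{Lagrangian} if it has dimension $n$. Every isotropic subspace lies in a Lagrangian, and a Lagrangian is its own orthogonal complement. We use the following standard facts, for which see~\cite{Chevalley}.
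\begin{enumerate}
\item[(L1)] The Lagrangians form two \emph{families}. Each is an irreducible projective variety and is preserved by the isometries of determinant one. Lagrangians $K$ and $K'$ are in the same family if and only if $\dim K/(K\cap K')$ is even.
\item[(L2)] A hyperplane of a Lagrangian lies in exactly one other Lagrangian.
\item[(L3)] If $I$ is isotropic and $K$ is a Lagrangian, then the image of $K\cap I^{\perp}$ in $I^{\perp}/I$ is a Lagrangian.
\end{enumerate}

Choose coordinates $(\alpha_w,\beta_w)_{w\in W}$ in which the form is $2\sum_w\alpha_w\beta_w$. For $S\subseteq W$, the \emph{coordinate Lagrangian} $M_S$ is defined by $\alpha_w=0$ for $w\notin S$ and $\beta_w=0$ for $w\in S$. By (L1), its family is determined by the parity of $|S|$.

\begin{lemma}\label{lem:coordinate}
Let $K$ be a Lagrangian. As $M$ runs over either family, the minimum of $\dim(K\cap M)$ is $0$ or $1$, and it is attained by a coordinate Lagrangian.
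\end{lemma}

\begin{proof}
Choose $S$ to minimise $\dim(K\cap M_S)$. Suppose that some $z\in K\cap M_S$ has a non-zero $w$-component. Every vector of $K\cap M_{S\bigtriangleup\{w\}}$ is orthogonal to $z$, and so has zero $w$-component. Hence $K\cap M_{S\bigtriangleup\{w\}}$ is a proper subspace of $K\cap M_S$, a contradiction. Thus $K\cap M_S=0$. For any $w$, the Lagrangian $M_{S\bigtriangleup\{w\}}$ shares a hyperplane with $M_S$, so it meets $K$ in dimension at most one. It is in the other family, and by (L1) every member of that family meets $K$ in odd dimension.
\end{proof}

\section{The matrix of an Eulerian digraph, and a summary of results}\label{sec:summary}

Let $D=(V,E)$ be an Eulerian digraph. We first reduce its indegrees to two. Suppose that $d=d(v)\geq2$, and list the arcs in $\In(v)$ as $a_1,\dots,a_d$ and those in $\Out(v)$ as $b_1,\dots,b_d$. Replace $v$ by a directed path $w_1w_2\cdots w_{d-1}$. Let $a_{j+1}$ enter $w_j$ and $b_j$ leave $w_j$ for $1\leq j\leq d-1$, let $a_1$ enter $w_1$, and let $b_d$ leave $w_{d-1}$. Write $W_v=\{w_1,\dots,w_{d-1}\}$, and put $W_v=\emptyset$ if $d(v)=1$. Doing this at every vertex gives an Eulerian digraph $D^{\circ}$, an \emph{expansion} of $D$. Its set of vertices of indegree two is $W=\bigcup_vW_v$. For $X\subseteq V$ we put $W_X=\bigcup_{v\in X}W_v$, so that $X$ is odd exactly when $|W_X|$ is odd.

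The new arcs form disjoint paths. Consequently each circulation of $D$ extends uniquely to $D^{\circ}$, and each transition system of $D^{\circ}$ induces one of $D$ with the same number of circuits. Switching at a vertex of $W_v$ changes the induced transition at $v$ by a transposition.

Fix an Euler tour $T$ of $D^{\circ}$. It visits each $w\in W$ twice, and we name the two visits $w^+$ and $w^-$. The cyclic order of these visits is the rotation of a bouquet $\bB$, that is, of a map with one vertex. Apart from its vertices of indegree one, $D^{\circ}$ is the directed medial graph of $\bB$.

\begin{definition}\label{def:A}
The matrix $A$ has its rows and columns indexed by $W$. Its entry $A_{u,w}$ is $1$ if the visits to $u$ and $w$ occur in the cyclic order $(u^+w^+u^-w^-)$, is $-1$ if they occur in the cyclic order $(w^+u^+w^-u^-)$, and is $0$ otherwise.
\end{definition}

This is the skew-symmetric matrix that is attached to $\bB$ in~\cite{MMN}. For $S\subseteq W$, let $A[S]$ be the principal submatrix indexed by $S$, and let $T^S$ be the transition system obtained from $T$ by switching at the vertices of $S$. For a circulation $y$ and $w\in W$, let $y(w^{\pm},\mathrm{in})$ and $y(w^{\pm},\mathrm{out})$ be the values of $y$ on the arcs by which $T$ arrives and departs at $w^{\pm}$, and put
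\[ \alpha_w(y)=y(w^+,\mathrm{out})-y(w^+,\mathrm{in}),\qquad \beta_w(y)=y(w^-,\mathrm{out})-y(w^+,\mathrm{in}). \]

\begin{lemma}\label{lem:A}
The following hold, the first two over any field.
\begin{enumerate}
\item The map $y\mapsto\alpha(y)$ is onto, its kernel consists of the constant circulations, and $\beta(y)=A\alpha(y)$.
\item $c(T^S)=1+\nul A[S]$ for each $S\subseteq W$, where $\nul$ denotes nullity.
\item $q_X(y)=2\sum_{w\in W_X}\alpha_w(y)\beta_w(y)$ for each $X\subseteq V$ and $y\in\mathcal{C}(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha(y)=0$ then conservation shows that $y$ does not change at any step of $T$, so $y$ is constant. Let $\gamma_w$ be the circulation that is $1$ on the arcs of $T$ from $w^+$ to $w^-$ and is $0$ elsewhere. Then $\alpha_u(\gamma_w)$ is $1$ if $u=w$ and is $0$ otherwise, while $\beta_u(\gamma_w)=A_{u,w}$. So the $\gamma_w$ and the constants span the circulations, and the first part follows.

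A function on the arcs is constant on each circuit of $T^S$ if and only if it is a circulation with $\alpha_w=0$ for $w\notin S$ and $\beta_w=0$ for $w\in S$. These functions form a space of dimension $c(T^S)$. By the first part this dimension is $1+\nul A[S]$.

Finally, if $x=y(w^+,\mathrm{in})$ then $y$ takes the values $x$ and $x+\alpha_w+\beta_w$ on the arcs entering $w$, and the values $x+\alpha_w$ and $x+\beta_w$ on those leaving it. The sum of the squares of the first two exceeds that of the last two by $2\alpha_w\beta_w$. Now sum over $W_X$, noting that vertices of indegree one contribute nothing.
\end{proof}

We say that a pair $(S,S')$ of subsets of $W$ is \emph{balanced} if
\[ |S\cap W_v|+|S'\cap W_v|\equiv|W_v|\pmod 2\qquad\text{for every }v\in V. \]
Our first main result expresses $f(D)$ in terms of $A$. In particular, the right-hand side below is independent of the choices of expansion and tour.

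\begin{theorem}\label{thm:matrix}
For every Eulerian digraph $D$,
\[ f(D)=2+\min\bigl\{\nul A[S]+\nul A[S'] : (S,S')\text{ is balanced}\bigr\}. \]
\end{theorem}

The second is the min--max formula. It makes no reference to $A$.

\begin{theorem}\label{thm:minmax}
For every Eulerian digraph $D$,
\[ f(D)=2+\max\bigl\{\odd(\cP)-2\codim Y\bigr\}, \]
where the maximum is over the partitions $\cP$ of $V$ and the subspaces $Y$ of $\mathcal{C}(D)$ such that $q_X$ vanishes on $Y$ for every $X\in\cP$.
\end{theorem}

These are proved in Sections~\ref{sec:signs} and~\ref{sec:minmax}. Our remaining results are as follows.
\begin{itemize}
\item A directed embedding of maximum genus can be found in polynomial time. In particular, digraphs with a bi-eulerian embedding can be recognised in polynomial time. (See Theorem~\ref{thm:alg}.)
\item There are upper and lower bounds for $f(D)$ in the style of Theorem~\ref{thm:nebesky}, and they coincide for symmetric digraphs. (See Theorem~\ref{thm:bounds} and Corollary~\ref{cor:symmetric}.)
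\item An Eulerian digraph is upper-embeddable if it is $6$-edge-connected, or if it has three edge-disjoint spanning trees. Neither number can be lowered. (See Corollary~\ref{cor:six} and Example~\ref{ex:ring}.)
\item Deciding whether an undirected graph has an orientable bi-eulerian embedding is NP-complete. (See Theorem~\ref{thm:np}.)
\end{itemize}

\begin{example}\label{ex:cycle}
Let $D$ be obtained from the cycle on $1,\dots,n$, where $n\geq3$, by replacing each edge with two opposite arcs. Then $D^{\circ}=D$, and $(S,S')$ is balanced if and only if $S'$ is the complement of $S$. Take the tour that goes once round the cycle from the vertex $1$ and then once round in the other direction. The entry $A_{u,w}$ is non-zero if and only if exactly one of $u$ and $w$ is $1$. We may assume that $1\in S$, so that $\nul A[S']=n-|S|$. The nullity of $A[S]$ is $1$ if $|S|=1$ and is $|S|-2$ otherwise. So $f(D)=n$.
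\end{example}

\begin{remark}
The second part of Lemma~\ref{lem:A} is not new. Over $GF(2)$ it is the formula of Cohn and Lempel~\cite{CL}, and signed forms are due to Bouchet~\cite{Bouchet87} and Mohar~\cite{Mohar}. It contains the fact, on which~\cite{MMN} is built, that $A[S]$ is non-singular exactly when $S$ is a spanning quasi-tree of $\bB$. Representing transitions by linear functionals on circulations is an idea used by Brijder and Traldi~\cite{BT}.
\end{remark}

\section{Only the signs matter}\label{sec:signs}

Call a pair $(P,Q)$ of transition systems a \emph{weak embedding} if $Q^{-1}P$ has an odd number of cycles on each set $\In(v)$. Equivalently, the permutation $q_v^{-1}p_v$ of $\In(v)$ has sign $(-1)^{d(v)-1}$, where $p_v$ and $q_v$ are the transitions of $P$ and $Q$. Every directed embedding is a weak embedding. The next lemma is a converse. It uses the device of regluing three corners, which appears in other forms in Chapuy's work on unicellular maps~\cite{Chapuy} and in~\cite{EE1}.

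\begin{lemma}\label{lem:merge}
From a weak embedding $(P,Q)$ one can construct, in polynomial time, a directed embedding $(P',Q)$ with $c(P')\leq c(P)$.
\end{lemma}

\begin{proof}
Suppose that $Q^{-1}P$ has more than one cycle on $\In(v)$. Then it has at least three, and we choose arcs $a_1,a_2,a_3\in\In(v)$ from different cycles. If $\tau$ is either of the $3$-cycles on these arcs, then $P\tau$ is a transition system and $Q^{-1}P\tau$ is obtained from $Q^{-1}P$ by merging three cycles into one. So $(P\tau,Q)$ is a weak embedding. It suffices to choose $\tau$ with $c(P\tau)\leq c(P)$ and to repeat.

Suppose that two of the arcs, say $a_1$ and $a_2$, lie on different circuits of $P$. Take $\tau=(a_1\,a_2)(a_2\,a_3)$. Multiplying $P$ by the first transposition removes a circuit, and the second adds at most one. Otherwise the three arcs lie on one circuit, and we may assume that they do so in the cyclic order $a_1,a_2,a_3$. Take $\tau=(a_1\,a_2\,a_3)$. Under $P\tau$, the arc $a_1$ is followed by the segment of this circuit from $P(a_2)$ to $a_3$, then by the segment from $P(a_1)$ to $a_2$, and then by the segment from $P(a_3)$ to $a_1$. So $c(P\tau)=c(P)$.
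\end{proof}

Of the $d(v)!$ transitions at $v$, at most $2^{d(v)-1}$ are induced from $D^{\circ}$. These are enough.

\begin{lemma}\label{lem:chain}
Let $P$ be a transition system of $D$. There is a set $S\subseteq W$ with $c(T^S)\leq c(P)$ such that, at each vertex of $D$, the transition induced by $T^S$ differs from that of $P$ by an even permutation.
\end{lemma}

\begin{proof}
We change the transitions one vertex at a time. Let $d(v)\geq2$. For $b\in\Out(v)$, let $\tau(b)$ be the first of the arcs $b,P(b),P^2(b),\dots$ whose head is $v$. The bijection $\tau$ does not depend on $p_v$, and neither do the circuits avoiding $v$. The circuits through $v$ correspond to the cycles of $\tau p_v$.

Take the path on $W_v$, and for each $b\in\Out(v)$ add an arc from the vertex of $W_v$ that $b$ leaves to the one that $\tau(b)$ enters. This is an Eulerian digraph. An Euler tour of it induces a transition $p$ at $v$ for which $\tau p$ has one cycle. Switching this tour at any vertex gives a transition $p'$ for which $\tau p'$ has two cycles. Replace $p_v$ by $p$ if $\tau p_v$ has an odd number of cycles, and by $p'$ otherwise. This changes $p_v$ by an even permutation and does not increase the number of circuits.

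Once every vertex has been treated, the transition system is induced by one of $D^{\circ}$, and every transition system of $D^{\circ}$ has the form $T^S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
The transitions at $v$ induced by $T^S$ and $T^{S'}$ differ by a permutation of sign $(-1)^{|S\cap W_v|+|S'\cap W_v|}$. So $T^S$ and $T^{S'}$ induce a weak embedding if and only if $(S,S')$ is balanced. In that case Lemma~\ref{lem:merge} gives $f(D)\leq c(T^S)+c(T^{S'})$. Conversely, applying Lemma~\ref{lem:chain} to both members of an optimal directed embedding gives a balanced pair with $c(T^S)+c(T^{S'})\leq f(D)$. The result follows from Lemma~\ref{lem:A}.
\end{proof}

\section{Computing the maximum genus}\label{sec:alg}

In this section matrices are over $GF(2)$, and the empty matrix is non-singular. We use the algorithm for linear delta-matroid parity in the following form.

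\begin{theorem}[Geelen, Iwata and Murota~\cite{GIM}]\label{thm:gim}
Let $C$ be a symmetric matrix over $GF(2)$ with zero diagonal, let $F$ be a subset of its index set, and let the index set be partitioned into pairs. In polynomial time one can find, among the sets $Z$ for which $C[Z]$ is non-singular, one that minimises the number of pairs containing exactly one element of $Z\bigtriangleup F$.
\end{theorem}

\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-time algorithm that finds a directed embedding of maximum genus of a given Eulerian digraph.
\end{theorem}

\begin{proof}
Let $k$ be the minimum of $|S\bigtriangleup R|+|S'\bigtriangleup R'|$ over all sets $S$ and $S'$ for which $A[S]$ and $A[S']$ are non-singular, and all balanced pairs $(R,R')$. We claim that $f(D)=2+k$.

For such sets, $T^S$ and $T^{S'}$ are Euler tours, so
\begin{equation}\label{eq:alg}
c(T^R)+c(T^{R'})\leq2+|S\bigtriangleup R|+|S'\bigtriangleup R'|.
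\end{equation}
Thus $f(D)\leq2+k$ by Theorem~\ref{thm:matrix}. Conversely, let $(R,R')$ attain the minimum in that theorem. As $D^{\circ}$ is connected, a transition system with more than one circuit has two circuits meeting at a vertex of $W$, and switching there merges them. So there is an Euler tour $T^S$ with $|S\bigtriangleup R|\leq c(T^R)-1$, and similarly for $R'$. Hence $k\leq f(D)-2$, proving the claim.

To compute $k$, let $U$ be the disjoint union of two copies of $W$. We regard a pair of subsets of $W$ as a subset of $U$. Let $\tilde U$ be a copy of $U$, and pair each element of $U$ with its copy. For each $v$, let $\tilde U_v\subseteq\tilde U$ consist of the two copies of $W_v$, and let $J_v$ be the matrix indexed by $\tilde U_v$ with zeros on the diagonal and ones elsewhere. A principal submatrix of $J_v$ is non-singular if and only if it has even order. Put
\[ C=A\oplus A\oplus\bigoplus_vJ_v, \]
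and let $F$ consist of one element of $\tilde U_v$ for each $v$ with $|W_v|$ odd. As $Z$ runs over the sets for which $C[Z]$ is non-singular, $Z\bigtriangleup F$ runs over the unions of a subset $(S,S')$ of $U$ with $A[S]$ and $A[S']$ non-singular and a balanced subset $(R,R')$ of $\tilde U$. The number of pairs that it meets in exactly one element is $|S\bigtriangleup R|+|S'\bigtriangleup R'|$.

The matrix $C$ has order $4(|E|-|V|)$, so Theorem~\ref{thm:gim} finds sets attaining $k$ in polynomial time. By~\eqref{eq:alg}, $T^R$ and $T^{R'}$ induce a weak embedding with at most $f(D)$ circuits in total. Lemma~\ref{lem:merge} turns it into an optimal directed embedding.
\end{proof}

\section{A min--max theorem}\label{sec:minmax}

We begin in an abstract setting. Let $N=\bigoplus_{v\in I}N_v$ be an orthogonal direct sum of non-zero, non-degenerate complex quadratic spaces of even dimension. For $X\subseteq I$, let $N_X=\bigoplus_{v\in X}N_v$, and let $\pi_X$ be the projection onto $N_X$. Fix one family $\cM_v$ of Lagrangians in each $N_v$. The product $\cM=\prod_v\cM_v$ is an irreducible variety. We identify a point $M$ of it with the Lagrangian $\bigoplus_vM_v$, and write $M_X=\bigoplus_{v\in X}M_v$. For a Lagrangian $\Lambda$ of $N$, put
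\[ \delta(\Lambda):=\min_{M\in\cM}\dim(\Lambda\cap M). \]

\begin{lemma}\label{lem:local}
Suppose that $M\in\cM$ attains $\delta(\Lambda)$, and let $v\in I$. Then $\pi_v(\Lambda\cap M)$ has dimension at most one. Moreover, for any choice of coordinates on $N_v$ as in Subsection~\ref{ss:lag}, $M_v$ can be replaced by a coordinate Lagrangian in $\cM_v$ without changing $\dim(\Lambda\cap M)$.
\end{lemma}

\begin{proof}
Let $H=M_{I-\{v\}}$, so that $H^{\perp}=H\oplus N_v$. By (L3), $\Lambda_v:=\pi_v(\Lambda\cap H^{\perp})$ is a Lagrangian of $N_v$. We have $\pi_v(\Lambda\cap M)=\Lambda_v\cap M_v$ and
\[ \dim(\Lambda\cap M)=\dim(\Lambda\cap H)+\dim(\Lambda_v\cap M_v). \]
Neither $H$ nor $\Lambda_v$ depends on $M_v$, so both statements follow from Lemma~\ref{lem:coordinate}.
\end{proof}

For a subspace $K$ of $N$, let $\rho(K)=\dim K/(K\cap\Lambda)$. This is the dimension of the image of $K$ in $N/\Lambda$, so it is monotone in $K$. A \emph{barrier} consists of a collection $\cX$, possibly empty, of disjoint non-empty subsets of $I$, and a Lagrangian $K_X$ of $N_X$ for each $X\in\cX$, such that $\dim(K_X\cap M_X)$ is odd for $M\in\cM$. By (L1), this parity does not depend on $M$. The \emph{value} of the barrier is $|\cX|-\rho(K)$, where $K=\bigoplus_{X\in\cX}K_X$.

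The next theorem is a version of the minimax theorem of Geelen, Iwata and Murota~\cite{GIM}, which extends that of Lov\'asz~\cite{Lovasz80} for matroid parity. We give a proof because we need this particular form.

\begin{theorem}\label{thm:barrier}
The maximum value of a barrier is $\delta(\Lambda)$.
\end{theorem}

\begin{proof}
For any barrier and any $M\in\cM$ we have $\dim(K\cap M)\geq|\cX|$. As $K\cap\Lambda$ has codimension $\rho(K)$ in $K$, it follows that $\dim(\Lambda\cap M)\geq|\cX|-\rho(K)$.

For the reverse inequality, consider the Lagrangians $K$ of $N$ with $\delta(K)-\rho(K)\geq\delta(\Lambda)$. There is at least one, namely $\Lambda$. Choose one for which $\delta(K)$ is as large as possible. We show that it comes from a barrier with $\delta(K)$ sets, which suffices.

Write $Z(M)=K\cap M$. For each $X\subseteq I$, the dimension of $Z(M)\cap\ker\pi_X$ is an upper semicontinuous function of $M$. So there is a dense open subset $\cU$ of $\cM$ on which all of these functions take their minimum values. On $\cU$ we have $\dim Z(M)=\delta(K)$, and $\dim\pi_XZ(M)$ is constant for each $X$.

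First, the spaces $Z(M)$ with $M\in\cU$ span $K$. If not, they lie in a hyperplane of $K$. Let $K'$ be the other Lagrangian containing this hyperplane. For $M\in\cU$ the space $K'\cap M$ contains $Z(M)$, and by (L1) its dimension has the opposite parity. Thus $\dim(K'\cap M)\geq\delta(K)+1$ on $\cU$, and hence on all of $\cM$. Since $\rho(K')\leq\rho(K)+1$, this contradicts the choice of $K$.

We have $\pi_vK\neq0$ for each $v$, since otherwise $N_v\subseteq K^{\perp}=K$. So the previous paragraph and Lemma~\ref{lem:local}, applied to $K$, show that $\dim\pi_vZ(M)=1$ for $M\in\cU$. Call $u$ and $v$ equivalent if $\pi_u$ and $\pi_v$ have the same kernel on $Z(M)$. This happens exactly when $\dim\pi_{\{u,v\}}Z(M)=1$, so it does not depend on the choice of $M\in\cU$. Let $\cX$ be the set of equivalence classes. For $X\in\cX$ and $M\in\cU$, the space $\ell_X(M):=\pi_XZ(M)$ is a line.

Suppose that $M,M'\in\cU$ agree outside a class $X$. We make two observations.
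\begin{enumerate}
\item[(a)] $\ell_{X'}(M)=\ell_{X'}(M')$ for every class $X'\neq X$. Indeed, $Z_0=K\cap M_{I-X}$ is the kernel of $\pi_X$ on both $Z(M)$ and $Z(M')$. As $X'\neq X$, the map $\pi_{X'}$ does not vanish on $Z_0$, so both lines equal $\pi_{X'}Z_0$.
\item[(b)] $\ell_X(M)$ is orthogonal to $\ell_X(M')$. Indeed, vectors $z\in Z(M)$ and $z'\in Z(M')$ are orthogonal because they lie in $K$. Their components outside $X$ are orthogonal because these lie in $M_{I-X}$. Hence so are $\pi_Xz$ and $\pi_Xz'$.
\end{enumerate}

Now let $M,M'\in\cM$. A \emph{hybrid} of them is a point of $\cM$ that agrees on each class with either $M$ or $M'$. The pairs all of whose hybrids lie in $\cU$ form a dense open subset of $\cM\times\cM$. Take such a pair and a class $X$, and let $M''$ agree with $M'$ on $X$ and with $M$ elsewhere. Passing from $M'$ to $M''$ one class at a time, (a) gives $\ell_X(M')=\ell_X(M'')$. By (b) this line is orthogonal to $\ell_X(M)$. The lines vary continuously on $\cU$, so $\ell_X(M)$ is orthogonal to $\ell_X(M')$ for all $M,M'\in\cU$.

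These lines span $K_X:=\pi_XK$, which is therefore isotropic. The isotropic space $\bigoplus_{X\in\cX}K_X$ contains the Lagrangian $K$, so it equals $K$ and each $K_X$ is a Lagrangian of $N_X$. It follows that $Z(M)=\bigoplus_X(K_X\cap M_X)$, and so $K_X\cap M_X=\ell_X(M)$ for $M\in\cU$. Thus we have a barrier, and $|\cX|=\delta(K)$.
\end{proof}

Barriers can be chosen to respect the symmetries of the problem.

\begin{lemma}\label{lem:sym}
Among the barriers of maximum value, choose one with $|\cX|$ as small as possible. Let $\sigma$ be an isometry of $N$ with $\sigma\Lambda=\Lambda$ that restricts to an isometry of determinant one on each $N_v$. Then $\sigma K_X=K_X$ for every $X\in\cX$.
\end{lemma}

\begin{proof}
Let $c_X$ be the codimension of $K_X\cap\sigma K_X$ in $K_X$. It is even, by (L1). Put $c=\sum_Xc_X$ and $H=K\cap\sigma K$, so that $\dim K=\dim H+c$. Both $K$ and $\sigma K$ are Lagrangians of $\bigoplus_{X\in\cX}N_X$, and $K+\sigma K$ is the orthogonal complement of $H$ in that space. So $(K+\sigma K)/H$ is non-degenerate of dimension $2c$. The image of $\Lambda\cap(K+\sigma K)$ in it is isotropic and has dimension at most $c$. Therefore
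\begin{align*}
2\dim(\Lambda\cap K)&=\dim(\Lambda\cap K)+\dim(\Lambda\cap\sigma K)\\
&\leq\dim(\Lambda\cap H)+\dim\bigl(\Lambda\cap(K+\sigma K)\bigr)\leq2\dim(\Lambda\cap H)+c,
\end{align*}
which gives $\rho(K)\geq\rho(H)+c/2$.

Delete from $\cX$ the sets with $c_X>0$. There are at most $c/2$ of them, and the sum of the remaining spaces $K_X$ lies in $H$. So the value of the barrier does not decrease. By the choice of the barrier, no set was deleted.
\end{proof}

We now return to digraphs.

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
If $W=\emptyset$ then $D$ is a directed cycle, no set is odd, and both sides equal $2$. So suppose that $W\neq\emptyset$.

For $X\subseteq V$, let $R_X$ be the complex space with coordinates $(\alpha_w,\beta_w)_{w\in W_X}$ and form $2\sum_w\alpha_w\beta_w$. As $A$ is skew-symmetric, $L=\{(\alpha,A\alpha):\alpha\in\CC^W\}$ is a Lagrangian of $R_V$, and $\dim(L\cap M_S)=\nul A[S]$. By Lemma~\ref{lem:A}, the map $\theta(y)=(\alpha(y),\beta(y))$ sends $\mathcal{C}(D)$ onto $L$, and $q_X(y)$ is the value of the form on the component of $\theta(y)$ in $R_X$.

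Take $I=\{v:d(v)\geq2\}$, let $N_v=R_{\{v\}}\oplus R_{\{v\}}$, and let $\Lambda=L\oplus L$. Let $\cM_v$ be the family containing the coordinate Lagrangians $M_S\oplus M_{S'}$ with $S,S'\subseteq W_v$ and $|S|+|S'|\equiv|W_v|\pmod2$. Applying Lemma~\ref{lem:local} at each vertex in turn shows that $\delta(\Lambda)$ is attained by a coordinate Lagrangian. So Theorem~\ref{thm:matrix} says that
\begin{equation}\label{eq:delta}
f(D)=2+\delta(\Lambda).
\end{equation}

We need two facts about subspaces of the form $J\oplus J$. Let $J_X$ be a Lagrangian of $R_X$, where $\emptyset\neq X\subseteq I$. By (L1), for $S,S'\subseteq W_X$ the dimension of $(J_X\oplus J_X)\cap(M_S\oplus M_{S'})$ has the parity of $|S|+|S'|$. Hence $J_X\oplus J_X$ satisfies the parity condition for a barrier if and only if $X$ is odd. Next, let $J$ be any subspace of $R_V$. Since $L^{\perp}=L$, the bilinear pairing between $J$ and $L$ has rank $\dim J/(J\cap L)=\dim L/(L\cap J^{\perp})$. Thus
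\begin{equation}\label{eq:rho}
\rho(J\oplus J)=2\codim\theta^{-1}(J^{\perp}).
\end{equation}

Suppose that $\cP$ and $Y$ are as in the statement. For each odd $X\in\cP$, the projection of $\theta(Y)$ to $R_X$ is isotropic, and we extend it to a Lagrangian $J_X$. Let $J$ be the sum of these. The spaces $J_X\oplus J_X$ form a barrier on the sets $X\cap I$, and $\theta(Y)\subseteq J^{\perp}$. By~\eqref{eq:rho} its value is at least $\odd(\cP)-2\codim Y$. So Theorem~\ref{thm:barrier} and~\eqref{eq:delta} give $f(D)\geq2+\odd(\cP)-2\codim Y$.

For the converse, choose a barrier as in Lemma~\ref{lem:sym}. The maps $(x,x')\mapsto(x,-x')$ and $(x,x')\mapsto(x',x)$ are isometries of $N=R_V\oplus R_V$ preserving $\Lambda$. They have determinant one on each $N_v$, because $R_{\{v\}}$ has even dimension. So both preserve every $K_X$. Invariance under the first shows that $K_X$ is the sum of a subspace of each copy of $R_X$, and invariance under the second shows that these subspaces are equal. Thus $K_X=J_X\oplus J_X$ for a Lagrangian $J_X$ of $R_X$, and every $X\in\cX$ is odd.

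Put $J=\bigoplus_XJ_X$ and $Y=\theta^{-1}(J^{\perp})$. Let $\cP$ consist of the sets in $\cX$ and, if it is non-empty, the set of all remaining vertices. For $y\in Y$ and $X\in\cX$, the component of $\theta(y)$ in $R_X$ is orthogonal to $J_X$, so it lies in $J_X$ and $q_X(y)=0$. Since $\sum_{X\in\cP}q_X=0$, the form of the remaining part also vanishes on $Y$. By Theorem~\ref{thm:barrier}, \eqref{eq:delta} and~\eqref{eq:rho},
\[ f(D)=2+|\cX|-2\codim Y\leq2+\odd(\cP)-2\codim Y.\qedhere \]
\end{proof}

\section{Connections with the classical maximum genus}\label{sec:connections}

Theorem~\ref{thm:minmax} yields bounds that involve only partitions. For a connected partition $\cP$, let $D/\cP$ be the digraph obtained by contracting the parts and discarding the arcs inside them. Let $\nu(\cP)$ be the largest number of directed closed trails into which its $e(\cP)$ arcs can be partitioned. It has no loops, so $\nu(\cP)\leq e(\cP)/2$.

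\begin{theorem}\label{thm:bounds}
For every Eulerian digraph $D$,
\[ \max_{\cP}\bigl\{2|\cP|+\odd(\cP)-2e(\cP)+2\nu(\cP)\bigr\}\;\leq\;f(D)\;\leq\;\max_{\cP}\bigl\{2|\cP|+\odd(\cP)-e(\cP)\bigr\}, \]
where both maxima are over connected partitions.
\end{theorem}

\begin{proof}
If $\cP$ is a connected partition, then restriction maps $\mathcal{C}(D)$ onto the space of circulations of $D/\cP$, which has dimension $e(\cP)-|\cP|+1$.

For the lower bound, partition the arcs of $D/\cP$ into $\nu(\cP)$ directed closed trails, and let $Y$ consist of the circulations of $D$ that are constant on each of them. Each trail enters a part as often as it leaves it, so every $q_X$ with $X\in\cP$ vanishes on $Y$. Moreover $\codim Y=e(\cP)-|\cP|+1-\nu(\cP)$. Now apply Theorem~\ref{thm:minmax}.

For the upper bound, let $\cQ$ and $Y$ attain the maximum in Theorem~\ref{thm:minmax}. Choose distinct complex numbers $\lambda_X$ for $X\in\cQ$. Then
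\[ \sum_{X\in\cQ}\lambda_Xq_X(y)=\sum_a\bigl(\lambda_{h(a)}-\lambda_{t(a)}\bigr)y_a^2, \]
where $a$ runs over the arcs joining different parts, and $h(a)$ and $t(a)$ are the parts containing its head and tail. This is a non-degenerate form in $e(\cQ)$ variables, and it vanishes on $Y$. So the restriction of $Y$ to these arcs has dimension at most $e(\cQ)/2$.

Let $\cP$ be obtained by splitting each part of $\cQ$ into its connected components. The same arcs join different parts of $\cP$ as of $\cQ$, and $\odd(\cP)\geq\odd(\cQ)$. By the first sentence of the proof, $\codim Y\geq e(\cP)/2-|\cP|+1$. Hence
\[ f(D)=2+\odd(\cQ)-2\codim Y\leq2|\cP|+\odd(\cP)-e(\cP).\qedhere \]
\end{proof}

A digraph is \emph{symmetric} if it arises from a graph by replacing each edge with two opposite arcs. In that case $\nu(\cP)=e(\cP)/2$ for all $\cP$, and we obtain an exact analogue of Theorem~\ref{thm:nebesky}.

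\begin{corollary}\label{cor:symmetric}
If $D$ is a connected symmetric digraph, then $f(D)$ is the maximum of $2|\cP|+\odd(\cP)-e(\cP)$ over connected partitions $\cP$.
\end{corollary}

In general, three spanning trees take the place of the two in the classical theory.

\begin{corollary}\label{cor:six}
Let $D$ be an Eulerian digraph that is $6$-edge-connected or has three edge-disjoint spanning trees. Then $D$ is upper-embeddable. In particular, it has a bi-eulerian embedding if and only if it has an even number of vertices of even indegree.
\end{corollary}

\begin{proof}
Either hypothesis gives $e(\cP)\geq3(|\cP|-1)$ for every partition $\cP$. As $\odd(\cP)\leq|\cP|$, Theorem~\ref{thm:bounds} gives $f(D)\leq3$. Finally, $f(D)$ is even if and only if $V$ is not odd.
\end{proof}

For instance, this applies to every regular tournament on at least seven vertices. It also applies to Eulerian digraphs of bounded degree, which are out of reach of density conditions.

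\section{Undirected graphs}\label{sec:undirected}

An embedding of an undirected graph $G$ is \emph{bi-eulerian} if it has two faces, each bounded by an Euler tour. If the surface is oriented then the two faces traverse each edge in opposite directions. Directing the edges along one face therefore gives a directed embedding. So $G$ has an orientable bi-eulerian embedding if and only if it has an Eulerian orientation $D$ with $f(D)=2$.

Ellingham and Ellis-Monaghan~\cite{EE1,EE2} gave necessary conditions and sufficient conditions for such an embedding to exist. Corollary~\ref{cor:six} decides the matter for $6$-edge-connected Eulerian graphs: one exists if and only if the number of vertices of degree divisible by four is even. The next theorem shows that a good characterisation for all graphs should not be expected.

\begin{theorem}\label{thm:np}
It is NP-complete to decide whether a graph has an orientable bi-eulerian embedding, even for simple Eulerian graphs of maximum degree six.
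\end{theorem}

\begin{proof}
Membership of NP is clear. We reduce from the NP-complete problem of deciding whether the vertices of a $3$-uniform hypergraph $H$ can be coloured with two colours so that no triple is monochromatic~\cite{Lovasz73}. We may assume that $H$ has no isolated vertices. We may also assume that it is connected, since components can be joined by triples that each contain a new vertex.

A \emph{chain} consists of vertices $u_1,u_2,u_3,u_4$, with two parallel edges between $u_j$ and $u_{j+1}$ for $j=1,2,3$, two further half-edges at $u_1$ called its \emph{left ends}, and two further half-edges at $u_4$ called its \emph{right ends}. Construct $G$ as follows. For each triple $t$, take vertices $t^+$ and $t^-$, an edge between them, and a loop at each. For each vertex $x$ of $H$ and each triple $t$ containing $x$, take a chain, attach one of its right ends to $t^+$, and attach one of its left ends to $t^-$. Finally, arrange the chains belonging to $x$ in a cyclic order, and join the remaining right end of each to the remaining left end of the next. Then $G$ is connected, the vertices in chains have degree four, and all others have degree six.

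Let $D$ be an Eulerian orientation of $G$. In a chain, the number of arcs pointing to the right is the same for the left ends, for each pair of parallel edges, and for the right ends. Call the chain \emph{aligned} if this number is $0$ or $2$. We claim that $f(D)=2$ if and only if every chain is aligned.

Suppose that some chain is not aligned. Each $u_j$ then has one incoming and one outgoing arc on each side, and one of its two transitions \emph{turns back}, pairing each incoming arc with the outgoing arc on the same side. In a directed embedding $(P,Q)$ the transitions of $P$ and $Q$ at $u_j$ differ. So one of them, say $P$, turns back at two vertices of the chain. The arcs between these vertices form a union of circuits of $P$, and so $f(D)>2$.

Now suppose that every chain is aligned. Let $P$ be an Euler tour of $D$, and obtain $Q$ from it by switching at all the vertices in chains. Two strands pass through each chain, and each switch exchanges them. As there are four switches, $P$ and $Q$ connect the ends of each chain in the same way, and no circuit of $Q$ is confined to the interior of a chain. So $Q$ is an Euler tour. The permutation $Q^{-1}P$ has one cycle at each vertex in a chain and three at every other vertex. Thus $(P,Q)$ is a weak embedding, and $f(D)=2$ by Lemma~\ref{lem:merge}. This proves the claim.

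If every chain is aligned, then the chains belonging to a vertex $x$ of $H$ all point the same way, as consecutive ones are joined. Colour $x$ red if they point to the right, and blue otherwise. Suppose that a triple $t$ has $r$ red vertices. Then $r$ arcs enter $t^+$ from chains, and $3-r$ arcs enter $t^-$ from chains. The edge $t^+t^-$ can be directed so that both its ends have indegree three if and only if $r\in\{1,2\}$. So $G$ has an Eulerian orientation in which every chain is aligned if and only if $H$ has a colouring with no monochromatic triple.

Subdividing each edge twice makes $G$ simple, and does not affect the existence of an orientable bi-eulerian embedding.
\end{proof}

\section{Further examples}\label{sec:examples}

We first show that Corollary~\ref{cor:six} is sharp. Every edge cut in an Eulerian digraph has even size, so the next edge-connectivity to consider is four.

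\begin{example}\label{ex:ring}
The digraph of Example~\ref{ex:cycle} is $4$-edge-connected and has two edge-disjoint spanning trees, but needs $n$ faces. Large degrees do not help. Let $r\geq3$ be odd, take $n\geq3$ copies of $K_r$ in a cyclic order, and join each copy to the next by one edge. Let $D$ be the corresponding symmetric digraph. It is $4$-edge-connected, and all its indegrees are at least $r-1$. The sum of $d(v)-1$ over each copy is $r(r-2)+2$, which is odd. Taking the copies as the parts in Corollary~\ref{cor:symmetric} gives $f(D)\geq2n+n-2n=n$.
\end{example}

The upper bound in Theorem~\ref{thm:bounds} need not be attained when $D$ is not symmetric.

\begin{example}\label{ex:medial}
Let $D$ be the directed medial graph of a connected orientable map $\bG$. The transition systems of $D$ correspond to the sets of edges of $\bG$, and the Euler tours to the spanning quasi-trees~\cite{Bouchet89}. The directed embeddings are the pairs of complementary sets. So $f(D)=2$ if and only if the edges of $\bG$ can be partitioned into two spanning quasi-trees.

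Let $\bG$ be the plane $K_4$, which is the union of two edge-disjoint spanning trees. Then $f(D)=2$. For the partition of $D$ into its six vertices we have $\odd(\cP)=6$, $e(\cP)=12$ and $\nu(\cP)=4$. The expressions in the lower and upper bounds of Theorem~\ref{thm:bounds} take the values $2$ and $6$.
\end{example}

We end with a question. The certificates in Theorem~\ref{thm:minmax} involve an arbitrary subspace of circulations, whereas the lower bound in Theorem~\ref{thm:bounds} uses only those subspaces that come from closed trails. Such subspaces suffice for symmetric digraphs and for upper-embeddable digraphs, but we have not been able to decide whether they suffice in general. Is the lower bound in Theorem~\ref{thm:bounds} always equal to $f(D)$?

\end{document}
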